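\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand\NN{\mathbb{N}}
\newcommand\CC{\mathbb{C}}
\newcommand\Sy{\mathfrak{S}}
\newcommand\LHT{\operatorname{LHT}}
\newcommand\SSCT{\operatorname{SSCT}}
\newcommand\Imm{\operatorname{Imm}}
\newcommand\alt{\operatorname{alt}}
\newcommand\ch{\operatorname{ch}}
\newcommand\lm{{\lambda/\mu}}
\renewcommand\vec[1]{\mathbf{#1}}
\newcommand\pl{[\vec x/(1-q)]}

\title[A Schur positive $q$-analogue for lecture hall tableaux]{A Schur positive $q$-analogue of the Corteel--Kim identity for lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

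\begin{document}

\begin{abstract}
Corteel and Kim showed that lecture hall tableaux describe the effect of translating all variables of a flagged skew Schur function, and they asked for a $q$-analogue. In this paper we give one for every skew shape, with $q$ recording the remainders of the entries, and we prove that it is Schur positive. The positivity extends to all Kazhdan--Lusztig immanants of the lecture hall path matrix. We also classify the refinements of their identity in which each cell is weighted separately. The proofs combine lattice paths with a regular sequence built from the Bethe algebra of the Gaudin model.
\end{abstract}

\maketitle

\section{Introduction}

Lecture hall tableaux were introduced by Corteel and Kim \cite{LHT} as a two-dimensional version of lecture hall partitions. In \cite{CK} they counted the bounded ones by means of a translation identity. This identity records the quotient of each entry by its modulus and forgets the remainder. With the remainders in mind, they asked for a $q$-analogue \cite[Problem~6.2]{CK}. Our aim is to give such a $q$-analogue and to show that it is the character of a graded representation.

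We begin with the definitions. Throughout, $\mu\subset\lambda$ are partitions with at most $n$ parts and $N=|\lm|$. For a cell $u=(i,j)$ put $k(u)=n+j-i$. An \emph{$n$-lecture hall tableau} is a map $L:\lm\to\NN=\{0,1,\dots\}$ for which $L(u)/k(u)$ decreases weakly along rows and strictly down columns. Write
\[
L(u)=r(u)k(u)+a(u),\qquad 0\le a(u)<k(u),\qquad b(u)=k(u)-1-a(u).
\]
As in \cite{CK}, we call $r(u)$ the \emph{mark} and $a(u)$ the \emph{value} of $u$. Let $\LHT_{n,m}(\lm)$ consist of the tableaux whose marks are less than $m$. The elements of $\SSCT_n(\lm)=\LHT_{n,1}(\lm)$ are the \emph{semistandard $n$-content tableaux}. They are the fillings $S$ with $0\le S(u)<k(u)$ that decrease weakly along rows and strictly down columns. For $\vec x=(x_0,x_1,\dots)$ and $\vec y=(y_0,y_1,\dots)$, set
\[
L^n_\lm(\vec x;q)=\sum_{L}\prod_{u\in\lm}x_{r(u)}q^{a(u)},\qquad
S^n_\lm(\vec y)=\sum_{S\in\SSCT_n(\lm)}\prod_{u\in\lm}y_{S(u)},
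\]
where $L$ runs over all $n$-lecture hall tableaux of shape $\lm$. Let $|\vec x|=x_0+x_1+\cdots$.

\begin{thm}[{\cite[Theorem~1.6]{CK}}]\label{thm:CK}
We have
\[
S^n_\lm(|\vec x|+y_0,|\vec x|+y_1,\dots)=\sum_{\mu\subset\nu\subset\lambda}L^n_{\lambda/\nu}(\vec x;1)\,S^n_{\nu/\mu}(\vec y).
\]
In particular, $L^n_\lm(\vec x;1)=|\vec x|^N|\SSCT_n(\lm)|$.
\end{thm}

To deform the left side, let $\partial_if=(f-f|_{y_i\leftrightarrow y_{i+1}})/(y_i-y_{i+1})$ for $i\ge0$. The \emph{$q$-translation} $\tau_x$ is the unique linear operator on polynomials in $\vec y$ such that
\begin{equation}\label{eq:tau}
\partial_i\tau_x=\tau_x\partial_i\quad(i\ge0),\qquad (\tau_xf)(0,0,\dots)=f(x,qx,q^2x,\dots);
\end{equation}
see Lemma~\ref{lem:tau}. At $q=1$ it is the ordinary translation $y_i\mapsto x+y_i$. Since $\tau_0$ is the identity, $\tau_{\vec x}=\cdots\tau_{x_1}\tau_{x_0}$ makes sense as a power series in $\vec x$. For a symmetric function $f$, we write $f\pl$ for its value at the variables $x_rq^s$, $r,s\ge0$. We call a symmetric function \emph{Schur positive} if its Schur coefficients lie in $\NN[q]$.

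Here is our main result. At $q=1$ its first part is Theorem~\ref{thm:CK}.

\begin{thm}\label{thm:main}
Let $\mu\subset\lambda$ be partitions with at most $n$ parts.
\begin{enumerate}
\item We have
\[
\tau_{\vec x}\,S^n_\lm(\vec y)=\sum_{\mu\subset\nu\subset\lambda}L^n_{\lambda/\nu}(\vec x;q)\,S^n_{\nu/\mu}(\vec y).
\]
\item The coefficients are symmetric in $\vec x$, and
\[
L^n_\lm(\vec x;q)=s_\lm\pl\prod_{u\in\lm}(1-q^{k(u)}).
\]
\item The direct sum of $|\SSCT_n(\lm)|$ copies of the regular representation of the symmetric group $\Sy_N$ has a grading whose graded Frobenius characteristic is $L^n_\lm(\vec x;q)$. Hence $L^n_\lm(\vec x;q)$ is Schur positive, and so is the coefficient of each monomial in $\vec y$ in \textup{(1)}.
\end{enumerate}
\end{thm}

Parts (1) and (2) have short proofs, and most of the work goes into (3). For example,
\begin{align*}
L^2_{(3,2)/(1)}(\vec x;q)={}&(q+2q^2+q^3+q^4)s_4+(1+2q+3q^2+4q^3+3q^4+2q^5)s_{31}\\
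&+(1+q+2q^2+2q^3+2q^4+q^5+q^6)s_{22}\\
&+(2q+3q^2+4q^3+3q^4+2q^5+q^6)s_{211}+(q^2+q^3+2q^4+q^5)s_{1111}.
\end{align*}
For a straight shape the generating function factors, and the power $|\vec x|^N$ in Theorem~\ref{thm:CK} becomes a modified Macdonald polynomial.

\begin{cor}\label{cor:mac}
We have $L^n_\lambda(\vec x;q)=s_\lambda(1,q,\dots,q^{n-1})\,\widetilde H_\lambda(\vec x;q,q^{-1})$.
\end{cor}

So for $\mu=\emptyset$ the Schur positivity is also a consequence of Haiman's Macdonald positivity theorem \cite{Haiman01}, which we do not use. To our knowledge it is new for skew shapes. It cannot be obtained by expanding $s_\lm$ in Schur functions and treating the terms separately. Already for $\lm=(2,1)/(1)$ and $n=2$, the term $(1-q)(1-q^3)s_2\pl$ has the Schur coefficient $(1-q^3)/(1-q^2)=1+q^2-q^3+\cdots$.

Let $(q)_l=(1-q)\cdots(1-q^l)$. We will see that the functions $L^n_\lm(\vec x;q)$ are minors of the \emph{lecture hall path matrix}
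\[
R_{l,p}=\frac{(q)_l}{(q)_p}\,h_{l-p}\pl,\qquad l,p\ge0.
\]
The positivity goes beyond minors. For $\pi\in\Sy_n$, the \emph{Kazhdan--Lusztig immanant} \cite{RS} is
\[
\Imm_\pi(A)=\sum_{\sigma\ge\pi}\epsilon_{\pi,\sigma}\prod_{i=1}^nA_{i,\sigma(i)},\qquad
\epsilon_{\pi,\sigma}=(-1)^{\ell(\sigma)-\ell(\pi)}P_{w_0\sigma,w_0\pi}(1),
\]
where $w_0$ is the longest permutation and $P$ denotes a Kazhdan--Lusztig polynomial. The identity permutation gives the determinant.

\begin{thm}\label{thm:imm}
For integers $l_1\ge\dots\ge l_n\ge0$ and $p_1\ge\dots\ge p_n\ge0$, every Kazhdan--Lusztig immanant of $(R_{l_i,p_j})_{1\le i,j\le n}$ is Schur positive.
\end{thm}

The case $q=0$ is due to Haiman \cite{Haiman93} and Rhoades and Skandera \cite{RS}. The case $q=0$ of the next statement is due to Lam, Postnikov, and Pylyavskyy \cite{LPP}.

\begin{cor}\label{cor:LPP}
If $\lm$ and $\nu/\xi$ are skew shapes with $\ell(\lambda),\ell(\nu)\le n$, then
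\[
L^n_{(\lambda\cup\nu)/(\mu\cup\xi)}(\vec x;q)\,L^n_{(\lambda\cap\nu)/(\mu\cap\xi)}(\vec x;q)-L^n_\lm(\vec x;q)\,L^n_{\nu/\xi}(\vec x;q)
\]
is Schur positive. Here $\cup$ and $\cap$ are the union and intersection of Young diagrams.
\end{cor}

One might hope for a simpler $q$-analogue, in which each cell contributes its own power of $q$ on both sides. Something of this kind is known. The polynomial $S^n_\lm$ is the Schubert polynomial of a $321$-avoiding permutation \cite{BJS}. Theorem~\ref{thm:CK} is therefore a case of the Cauchy formula for double Schubert polynomials \cite{Notes}; see also \cite{FS,HPSW}. Dennin \cite{Dennin} proved that formula bijectively, for all permutations and for Grothendieck polynomials. It can record the values carrying the largest or the smallest mark. We show that no cell-by-cell refinement records any others.

\begin{thm}\label{thm:rigid}
Let $m\ge3$, let $\mathbb K$ be a field, and let $x_0,\dots,x_{m-1}$ be indeterminates over $\mathbb K$. Functions $w_r,w'_r:\NN^2\to\mathbb K^\times$ satisfy
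\[
\sum_{L\in\LHT_{n,m}(\lm)}\prod_u x_{r(u)}w_{r(u)}(a(u),b(u))=\sum_{S\in\SSCT_n(\lm)}\prod_u\sum_{r=0}^{m-1}x_rw'_r(a(u),b(u))
\]
for all $n$ and $\lm$ if and only if $w'_r=w_r$ for all $r$ and there are $\gamma_s,y_a,z_b,c_r\in\mathbb K^\times$ with
\[
w_{m-1}(a,b)=\gamma_{a+b}y_a,\qquad w_0(a,b)=\gamma_{a+b}z_b,\qquad w_r(a,b)=\gamma_{a+b}c_r\quad(0<r<m-1).
\]
\end{thm}

The obstruction comes from the independence of the $x_r$. If they are tied to $q$, there is a cell-by-cell $q$-analogue of the formula $|\LHT_{n,m}(\lm)|=m^N|\SSCT_n(\lm)|$. Let $[m]=1+q+\dots+q^{m-1}$ and $\alt(L)=\sum_u(-1)^{k(u)}L(u)$.

\begin{thm}\label{thm:alt}
If $\lm$ has $N'$ cells with $k(u)$ odd, then
\[
\sum_{L\in\LHT_{n,m}(\lm)}q^{\alt(L)}=q^{-(m-1)N'}[m]^N\sum_{S\in\SSCT_n(\lm)}q^{m\alt(S)}.
\]
\end{thm}

Sections~\ref{sec:JT}, \ref{sec:dd}, and \ref{sec:pos} contain the proofs of parts (2), (1), and (3) of Theorem~\ref{thm:main}, in that order. Immanants are treated in Section~\ref{sec:imm}, and Theorems~\ref{thm:rigid} and \ref{thm:alt} in Section~\ref{sec:cell}. Section~\ref{sec:final} describes what remains open.

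\section{A weighted Jacobi--Trudi identity}\label{sec:JT}

In this section we express weighted sums of lecture hall tableaux as minors. Put
\[
l_i=\lambda_i+n-i,\qquad p_i=\mu_i+n-i,
\]
so that $k(u)$ runs through $p_i+1,\dots,l_i$ along row $i$ of $\lm$. A \emph{weight} is a function $w$ on $\NN^2$. Its \emph{transfer matrix} is the lower unitriangular matrix
\[
T[w]_{l,p}=\sum_{p\ge a_{p+1}\ge\dots\ge a_l\ge0}\ \prod_{k=p+1}^lw(a_k,k-1-a_k),\qquad l\ge p\ge0.
\]
Weighted lecture hall paths of this generality are used in \cite{CJKK} to study orthogonal polynomials.

\begin{lem}\label{lem:JT}
For any weights $w_0,\dots,w_{m-1}$,
\[
\sum_{L\in\LHT_{n,m}(\lm)}\prod_uw_{r(u)}(a(u),b(u))=\det\Big((T[w_0]\cdots T[w_{m-1}])_{l_i,p_j}\Big)_{1\le i,j\le n}.
\]
\end{lem}

\begin{proof}
By \cite[Lemma~3.2]{CK}, the elements of $\SSCT_n(\lm)$ correspond to systems of non-intersecting paths in a planar graph. Row $i$ gives a path from column $p_i$ to column $l_i$, and a cell $u$ gives a horizontal edge determined by $k(u)$ and $a(u)$. The case $m=1$ is thus the Lindstr\"om--Gessel--Viennot lemma \cite{GV}.

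In general, a filling is a lecture hall tableau exactly when its marks decrease weakly along rows and columns and the values with each given mark form a semistandard $n$-content tableau \cite[Section~4]{CK}. The cells with mark $r$ then form the shape $\nu^r/\nu^{r+1}$ in a chain $\lambda=\nu^0\supset\dots\supset\nu^m=\mu$. Summing over chains is the Cauchy--Binet formula.
\end{proof}

Taking $w(a,b)=y_a$ gives
\begin{equation}\label{eq:SJT}
S^n_\lm(\vec y)=\det\big(h_{l_i-p_j}(y_0,\dots,y_{p_j})\big)_{1\le i,j\le n}.
\end{equation}
This also holds for $\mu\not\subset\lambda$ if we set $S^n_\lm=0$ in that case. In parts (1) and (2) of Theorem~\ref{thm:main} we may assume that $x_r=0$ for $r\ge m$. The decomposition by marks then reads
\begin{equation}\label{eq:layers}
L^n_\lm(\vec x;q)=\sum_{\lambda=\nu^0\supset\dots\supset\nu^m=\mu}\ \prod_{r=0}^{m-1}S^n_{\nu^r/\nu^{r+1}}(x_r,qx_r,q^2x_r,\dots).
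\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
For $w_r(a,b)=x_rq^a$ we have
\[
T[w_r]_{l,p}=\frac{(q)_l\,x_r^{l-p}}{(q)_p(q)_{l-p}}=\frac{(q)_l}{(q)_p}\,h_{l-p}(x_r,qx_r,q^2x_r,\dots).
\]
Hence $T[w_0]\cdots T[w_{m-1}]=R$, and $L^n_\lm(\vec x;q)=\det(R_{l_i,p_j})$. Remove the factor $(q)_{l_i}$ from row $i$ and the factor $1/(q)_{p_j}$ from column $j$. What remains is the Jacobi--Trudi determinant for $s_\lm\pl$, and $\prod_i(q)_{l_i}/(q)_{p_i}=\prod_u(1-q^{k(u)})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mac}]
Let $C=q^{-\sum_i(i-1)\lambda_i}\prod_{u\in\lambda}(1-q^{h(u)})$, where $h(u)$ is the hook length. The hook-content formula says that $s_\lambda(1,\dots,q^{n-1})=C^{-1}\prod_u(1-q^{k(u)})$. The specialization $J_\lambda(\vec x;q,q)=\prod_u(1-q^{h(u)})s_\lambda(\vec x)$ of \cite[VI.8]{Macdonald} says that $\widetilde H_\lambda(\vec x;q,q^{-1})=C\,s_\lambda\pl$. Multiply these and use Theorem~\ref{thm:main}\,(2).
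\end{proof}

\section{Proof of the translation identity using divided differences}\label{sec:dd}

In this section we construct $\tau_x$ and apply it to $S^n_\lm$. The construction is the Newton interpolation of Lascoux and Sch\"utzenberger; see \cite{Notes}.

\begin{lem}\label{lem:tau}
There is exactly one linear operator $\tau_x$ satisfying \eqref{eq:tau}.
\end{lem}

\begin{proof}
A polynomial involves finitely many variables, so it is constant if every $\partial_i$ kills it. Uniqueness follows by induction on the degree of $f$.

For existence, recall that the Schubert polynomials $X_\sigma(\vec y)$ form a basis of the polynomial ring, dual to the functionals $f\mapsto(\partial_\sigma f)(0)$. Define $\tau_x f$ by the finite sum
\[
\tau_xf=\sum_\sigma(\partial_\sigma f)(x,qx,q^2x,\dots)\,X_\sigma(\vec y).
\]
Then $(\partial_\sigma\tau_xf)(0)=(\partial_\sigma f)(x,qx,\dots)$ for all $\sigma$. Each $\partial_\sigma\partial_i$ is zero or equal to some $\partial_{\sigma'}$. Therefore $\partial_i\tau_xf$ and $\tau_x\partial_if$ have the same Schubert expansion.
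\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Column $j$ of the determinant \eqref{eq:SJT} is symmetric in $y_i,y_{i+1}$ unless $p_j=i$, and
\[
\partial_ih_d(y_0,\dots,y_i)=h_{d-1}(y_0,\dots,y_{i+1}).
\]
Hence $\partial_iS^n_{\nu/\mu}=S^n_{\nu/\mu^+}$ if $i=p_j$ for some $j$ and adding a cell to row $j$ of $\mu$ gives a partition $\mu^+$. Otherwise $\partial_iS^n_{\nu/\mu}=0$. This rule does not depend on $\nu$. So the polynomials
\[
G_\mu=\tau_xS^n_\lm(\vec y)-\sum_{\nu\subset\lambda}S^n_{\lambda/\nu}(x,qx,\dots)\,S^n_{\nu/\mu}(\vec y)
\]
satisfy $\partial_iG_\mu=G_{\mu^+}$ or $\partial_iG_\mu=0$. They vanish at $\vec y=0$ by \eqref{eq:tau}, and they vanish identically for $\mu\not\subset\lambda$. Downward induction on $|\mu|$ gives $G_\mu=0$ for all $\mu$. Apply this with $x=x_0,\dots,x_{m-1}$ in turn and use \eqref{eq:layers}.
\end{proof}

\begin{remark}\label{rem:slides}
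The identity can also be read on tableaux. The left side of Theorem~\ref{thm:CK} enumerates tableaux in $\SSCT_n(\lm)$ whose cells carry arbitrary marks in $\NN\cup\{\infty\}$. The mark-sorting bijection of \cite[Section~4]{CK} raises a value by one at each leftward slide and lowers a value by one at each upward slide. It never changes a value with mark $\infty$. Thus $\tau_{\vec x}S^n_\lm(\vec y)$ enumerates the same objects, and the exponent of $q$ is
\[
(\text{sum of the values with a finite mark})+\#(\text{leftward slides})-\#(\text{upward slides}).
\]
\end{remark}

\section{An algebraic proof of Schur positivity}\label{sec:pos}

In this section we realize the factors $1-q^{k(u)}$ by a regular sequence. Its elements are the equations for a differential operator to annihilate a space of polynomials. This choice was suggested by the complete intersections of Feigin, Frenkel, and Rybnikov \cite{FFR}.

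For later use we allow any integers $l_1\ge\dots\ge l_n\ge0$ and $p_1\ge\dots\ge p_n\ge0$ with $N=\sum_i(l_i-p_i)\ge0$, and we allow logarithms. Let $\eta=\log t$ and let $\theta=t\,d/dt$ act on $\CC[t,\eta]$. We write $\partial_\eta$ for the derivative in $\eta$ with $t$ held fixed; it commutes with $\theta$ and $t$. Set
\[
Q_0(\theta)=\prod_{i=1}^n(\theta-l_i),\qquad n_a=\#\{j:p_j\ge a\}.
\]

\begin{defn}
An $n$-dimensional subspace $U\subset\CC[t,\eta]$ is \emph{admissible} if $\partial_\eta U\subset U$ and $\dim(U\cap t^a\CC[t,\eta])\ge n_a$ for all $a\ge1$.
\end{defn}

\begin{lem}\label{lem:key}
Let $U$ be admissible and let $D=\sum_{a\ge0}t^{-a}Q_a(\theta)$, where $Q_a$ is a complex polynomial of degree less than $n_a$ for $a\ge1$. Suppose that the coefficient of $t^s\eta^0$ in $Df$ is zero for all $f\in U$ and $s\ge0$. Then $Q_a=0$ for all $a\ge1$, and $U=\ker Q_0(\theta)$.
\end{lem}

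\begin{proof}
Applying the hypothesis to $\partial_\eta^jf$, we see that $Df$ has no term $t^s\eta^j$ with $s\ge0$. We have $Q_a=0$ for $a>p_1$. Suppose that the largest $a$ with $Q_a\ne0$ is positive.

Take a nonzero $f\in U\cap t^a\CC[t,\eta]$, and let $f^\circ\in t^s\CC[\eta]$ be its component of lowest order in $t$. The component of $Df$ in $t^{s-a}\CC[\eta]$ is $t^{-a}Q_a(\theta)f^\circ$. Since $s\ge a$, we get $Q_a(\theta)f^\circ=0$. The components $f^\circ$ span a space of dimension at least $n_a$, whereas $\dim\ker Q_a(\theta)\le\deg Q_a<n_a$. This is a contradiction.

Hence $D=Q_0(\theta)$ and $DU=0$. Since $\dim U=n=\deg Q_0$, the space $U$ is the whole kernel.
\end{proof}

Let $W\neq0$ be a finite-dimensional $\Sy_N$-module with Frobenius characteristic $\ch W$. Let $\Sy_N$ act diagonally on $M=\CC[z_1,\dots,z_N]\otimes W$. It is standard that the graded Frobenius characteristic of $M$ is $(\ch W)\pl$. Put $\Lambda=\CC[z]^{\Sy_N}$.

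Suppose that $A=\bigoplus_{k\ge0}A_k$ is a commutative graded algebra of $\CC[z]$-linear, $\Sy_N$-equivariant endomorphisms of $M$, with $A_0=\CC$ and $A\supset\Lambda$. As a submodule of $\operatorname{End}_{\CC[z]}M$, it is finitely generated over $\Lambda$. Every homomorphism $\phi:A\to\CC$ is a joint eigenvalue of $A$ on $W$ for some numerical value of $z$. Indeed, $\phi$ extends to the algebra generated by $A$ and $\CC[z]$, which is integral over $A$. That algebra acts faithfully on the finitely generated module $M$, so $M$ has a nonzero fiber at each of its maximal ideals.

\begin{prop}\label{prop:crit}
With $A$ as above, suppose there are series $f_i=\sum_{k\ge0}f_{i,k}$, $1\le i\le n$, with
\[
f_{i,k}\in A_k\otimes t^{l_i-k}\CC[\eta],\qquad Q_0(\theta)f_{i,0}=0,
\]
such that for every homomorphism $\phi:A\to\CC$:
\begin{enumerate}
\item[(a)] the series $\phi(f_1),\dots,\phi(f_n)$ form a basis of an admissible space $U_\phi$;
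\item[(b)] if $U_\phi=\ker Q_0(\theta)$, then $\phi(A_k)=0$ for all $k>0$.
\end{enumerate}
Then $(\ch W)\pl\prod_i(q)_{l_i}/(q)_{p_i}$ is the graded Frobenius characteristic of a finite-dimensional $\NN$-graded $\Sy_N$-module.
\end{prop}

\begin{proof}
Adjoin $\Sy_N$-invariant variables $c_{j,a}$ of degree $a$, for $1\le j\le n$ and $1\le a\le p_j$. Put $A'=A[c]$ and $M'=M[c]$. The graded Frobenius characteristic of $M'$ is $(\ch W)\pl/\prod_j(q)_{p_j}$. Moreover $M'$ is free of finite rank over the subring $\Lambda[c]$ of $A'$, which is a polynomial ring in $N+\sum p_j=\sum l_i$ variables. So $M'$ is a Cohen--Macaulay $A'$-module of dimension $\sum l_i$.

Consider the operator
\[
D=Q_0(\theta)+\sum_{j=1}^n\sum_{a=1}^{p_j}c_{j,a}\,t^{-a}\theta^{j-1}.
\]
For $a\geq1$, the polynomial in $\theta$ that multiplies $t^{-a}$ has degree less than $n_a$. For $1\le i\le n$ and $1\le k\le l_i$, let $g_{i,k}\in A'$ be the coefficient of $t^{l_i-k}\eta^0$ in $Df_i$. It is homogeneous of degree $k$. The series $Df_i$ has no term of order $l_i$ or more in $t$, because $Q_0(\theta)f_{i,0}=0$.

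Let $(\phi,c)$ be a common zero of all $g_{i,k}$. By (a), Lemma~\ref{lem:key} applies to $U_\phi$ and gives $c=0$ and $U_\phi=\ker Q_0(\theta)$. By (b), the only common zero is the maximal homogeneous ideal of $A'$. The Nullstellensatz shows that $M'/(g_{i,k})M'$ is finite-dimensional.

There are exactly $\sum l_i$ elements $g_{i,k}$. They are therefore a homogeneous system of parameters for a Cohen--Macaulay module, and so an $M'$-regular sequence \cite[Section~2.1]{BH}. They commute with $\Sy_N$. Passing to the quotient by each $g_{i,k}$ in turn thus multiplies the graded Frobenius characteristic by $1-q^k$. The total factor is $\prod_i(q)_{l_i}$, so $M'/(g_{i,k})M'$ is the required module.
\end{proof}

The algebra $A$ will be a Bethe algebra. Its relation to Schubert cells was found by Mukhin, Tarasov, and Varchenko \cite{MTV}, and we use the explicit form due to Karp and Purbhoo. Let $V^\nu$ be the Specht module, with character $\chi^\nu$. For $d=|\lambda|$ define
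\[
B^\nu=\sum_{\substack{I\subset\{1,\dots,d\}\\|I|=|\nu|}}\ \prod_{s\notin I}z_s\sum_{\sigma\in\Sy_I}\chi^\nu(\sigma)\sigma .
\]
The \emph{Pl\"ucker coordinate} indexed by $\nu$ of an $n$-dimensional subspace of $\CC[t]$ is its maximal minor, with respect to the basis $t^s/s!$, in the columns $s=\nu_n,\nu_{n-1}+1,\dots,\nu_1+n-1$.

\begin{thm}[{\cite[Theorem~1.3\,(i),(v)]{KP}}]\label{thm:KP}
For all $z_1,\dots,z_d\in\CC$ the elements $B^\nu\in\CC[\Sy_d]$ commute. Their eigenvalues on any joint eigenvector in $V^\lambda$ are the Pl\"ucker coordinates of a subspace of $\CC[t]$ having a basis of degrees $\lambda_i+n-i$, $1\le i\le n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Let $l_i,p_i$ be as in Section~\ref{sec:JT}, and let $J=\{N+1,\dots,d\}$. The $\Sy_N$-module $W=\operatorname{Hom}_{\Sy_J}(V^\mu,V^\lambda)$ has $\ch W=s_\lm$. Set $z_s=0$ for $s\in J$ and keep $z_1,\dots,z_N$ as variables. Only sets $I\supset J$ now contribute to $B^\nu$. So $B^\nu$ commutes with $\Sy_J$ and acts on $M$. It is $\Sy_N$-equivariant and homogeneous of degree $d-|\nu|$. Let $A$ be the commutative algebra generated by these operators.

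The inner sum in $B^\nu$ is a nonzero multiple of the projection onto the $V^\nu$-isotypic component for $\Sy_I$. By the branching rule, $B^\nu$ is zero on $M$ unless $\mu\subset\nu\subset\lambda$, and $B^\lambda$ is a nonzero scalar. In particular $A_0=\CC$. The decomposition of the regular character gives
\[
\sum_{\nu\vdash s}(\dim V^\nu)B^\nu=s!\,e_{d-s}(z_1,\dots,z_N),
\]
so $A\supset\Lambda$.

By Theorem~\ref{thm:KP}, for each homomorphism $\phi:A\to\CC$ the numbers $\phi(B^\nu)$ are the Pl\"ucker coordinates of a space $U_\phi\subset\CC[t]$ with degrees $l_1,\dots,l_n$. By Cramer's rule, its reduced echelon basis is $\phi(f_1),\dots,\phi(f_n)$, where
\[
f_i=t^{l_i}+\sum_{\substack{1\le k\le l_i\\ l_i-k\notin\{l_1,\dots,l_n\}}}C_{i,k}\,B^{\nu(i,k)}\,t^{l_i-k}.
\]
Here the constants $C_{i,k}$ do not depend on $\phi$, and $\nu(i,k)$ indexes the set of columns obtained by replacing $l_i$ with $l_i-k$. Since $|\nu(i,k)|=d-k$, we have $B^{\nu(i,k)}\in A_k$.

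Let $o_1>\dots>o_n$ be the orders of vanishing at $t=0$ of the nonzero elements of $U_\phi$. The minor in these columns is nonzero, so its index contains $\mu$. That is, $o_j\ge p_j$ for all $j$, and $U_\phi$ is admissible. If $U_\phi=\ker Q_0(\theta)$, then $U_\phi$ is spanned by the $t^{l_i}$, and $\phi(B^\nu)=0$ for all $\nu\ne\lambda$. This verifies (a) and (b).

By Proposition~\ref{prop:crit} and Theorem~\ref{thm:main}\,(2), there is a graded module with characteristic $L^n_\lm(\vec x;q)$. At $q=1$ this equals $|\SSCT_n(\lm)|\,|\vec x|^N$, and $|\vec x|^N$ is the characteristic of the regular representation.
\end{proof}

\section{A connection with Kazhdan--Lusztig immanants}\label{sec:imm}

In this section we prove Theorem~\ref{thm:imm} by applying Proposition~\ref{prop:crit} to other modules $W$. The argument does not use Theorem~\ref{thm:KP}, so it gives a second proof of Theorem~\ref{thm:main}\,(3). We may assume that $N=\sum(l_i-p_i)\ge0$, since otherwise all the immanants vanish.

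Let $V=\CC^n$ and $\rho=(n-1,\dots,1,0)$. For $\kappa\in\CC^n$ let $\Delta(\kappa)$ be the Verma module of $\mathfrak{gl}_n$ with highest weight $\kappa-\rho$. Following Arakawa and Suzuki \cite{AS}, for a module $K$ in category $\mathcal O$ consider the weight space
\[
F_l(K)=\big(K\otimes V^{\otimes N}/\mathfrak n_-(K\otimes V^{\otimes N})\big)_{l-\rho}.
\]
It is an $\Sy_N$-module. Tensoring with the highest weight vector identifies $(V^{\otimes N})_{l-\kappa}$ with $F_l(\Delta(\kappa))$, so the latter has characteristic $\prod_ih_{l_i-\kappa_i}$. The functor $F_l$ is exact, because $\Delta(l)$ is projective when $l$ is weakly decreasing.

By the Kazhdan--Lusztig character formula and translation to a wall \cite[Chapters~7 and~8]{Humphreys}, the class
\[
\sum_{\sigma\ge\pi}\epsilon_{\pi,\sigma}\,[\Delta(p_{\sigma(1)},\dots,p_{\sigma(n)})]
\]
is either zero or the class of the simple quotient $K$ of $\Delta(\kappa^0)$, where $\kappa^0=(p_{\pi(1)},\dots,p_{\pi(n)})$. In the first case the immanant is zero. In the second, with $W=F_l(K)$,
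\begin{equation}\label{eq:imm}
\Imm_\pi(R_{l_i,p_j})=(\ch W)\pl\prod_{i=1}^n\frac{(q)_{l_i}}{(q)_{p_i}}.
\end{equation}
We may assume that $W\ne0$. Then $\alpha=l-\kappa^0$ lies in $\NN^n$.

Number the factors of $K\otimes V^{\otimes N}$ from $0$ to $N$, and put $e_{ij}(t)=e_{ij}^{(0)}/t+\sum_{s=1}^Ne_{ij}^{(s)}/(t-z_s)$. Expand the following row determinant at $t=\infty$:
\[
\mathcal E=t^n\operatorname{rdet}\Big(\delta_{ij}\frac d{dt}-e_{ji}(t)\Big)=\sum_{a\ge0}t^{-a}E_a(\theta).
\]
This makes sense for any module $K$. We need two known facts.
\begin{enumerate}
\item[(B1)] The coefficients of the polynomials $E_a$ commute with each other and with $\mathfrak{gl}_n$. Those of $E_0$ are central in $U(\mathfrak{gl}_n)$, and $E_0$ acts as $Q_0$ on a highest weight vector of weight $l-\rho$. The commutativity is Talalaev's theorem; see \cite[Section~2]{MTV}.
\item[(B2)] Let $K$ be the simple module whose highest weight is a partition $\mu$, and let the $z_s$ be distinct nonzero numbers. A joint eigenvalue on the highest weight vectors of weight $\lambda$ in $K\otimes V^{\otimes N}$ turns $\mathcal E$ into a scalar operator. Its kernel consists of polynomials, with degrees $\lambda_j+n-j$ and with orders of vanishing $\mu_j+n-j$ at $t=0$ \cite[Section~6]{MTV}.
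\end{enumerate}

By (B1), $\mathcal E$ acts on $M=\CC[z]\otimes W$. The center acts on $\mathfrak n_-$-coinvariants as it does on highest weight vectors of the same weight, so $E_0=Q_0$ on $M$. For $a\ge1$, the definition shows that $\deg E_a<n$, that the coefficients of $E_a$ are $\Sy_N$-equivariant and homogeneous of degree $a$, and that the coefficient of $\theta^{n-1}$ is $-\sum_sz_s^a$. These coefficients therefore generate an algebra $A$ of the kind considered in Section~\ref{sec:pos}.

\begin{lem}\label{lem:ker}
For every homomorphism $\phi:A\to\CC$, the operator $\phi(\mathcal E)$ annihilates an $n$-dimensional space $U\subset\CC[t,\eta]$ with $\dim(U\cap t^a\CC[t,\eta])\ge n_a$ for all $a\ge1$.
\end{lem}

\begin{proof}
Fix $\alpha$ and let $\kappa\in\CC^n$ vary. On $F_{\kappa+\alpha}(\Delta(\kappa))=(V^{\otimes N})_\alpha$ the coefficients of the $E_a$ are commuting matrices, and their entries are polynomials in $(\kappa,z)$ by the Poincar\'e--Birkhoff--Witt theorem. Let $\Sigma$ be the variety of homomorphisms to $\CC$ from the $\CC[\kappa,z]$-algebra they generate. Its points are the triples consisting of $\kappa$, $z$, and a joint eigenvalue. The algebra is finite and torsion-free over $\CC[\kappa,z]$, so every irreducible component of $\Sigma$ maps finitely onto $\CC^{n+N}$. Since $W$ is a quotient of $F_l(\Delta(\kappa^0))$, the homomorphism $\phi$ comes from a point of $\Sigma$ with $\kappa=\kappa^0$.

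We claim that at every point of $\Sigma$, and for every $j$, the scalar operator $\mathcal E$ has a solution
\[
\psi_j=t^{\kappa_j}g_j(t),\qquad 0\ne g_j\in\CC[t],\quad\deg g_j\le\alpha_j.
\]
This asks that a homogeneous linear system in $\alpha_j+1$ unknowns have a nonzero solution, so it is a Zariski closed condition. Suppose first that $\kappa\in\NN^n$, that $\kappa_i>\kappa_{i+1}+N$ for all $i$, and that the $z_s$ are distinct and nonzero. Put $\mu=\kappa-\rho$ and $\lambda=\mu+\alpha$. The rows of $\lm$ share no column, so $\lm$ has $\dim(V^{\otimes N})_\alpha$ standard tableaux. Thus $F_{\kappa+\alpha}$ takes the same value on $\Delta(\kappa)$ and on its finite-dimensional simple quotient, and (B2) applies. The solutions of degree at most $\kappa_j+\alpha_j$ form a space of dimension $n-j+1$. Those of order at least $\kappa_j$ form a space of dimension $j$. Any nonzero element of the intersection serves as $\psi_j$. These pairs $(\kappa,z)$ are Zariski dense in $\CC^{n+N}$. The closed condition therefore holds on a subset of full dimension in each component of $\Sigma$, which proves the claim.

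Now approach the given point by a sequence of points of $\Sigma$ at which no two $\kappa_j$ differ by an integer. There the $\psi_j$ are linearly independent. For $J\subset\{1,\dots,n\}$, the span $U_J$ of the $\psi_j$ with $j\in J$ lies in the kernel of
\begin{equation}\label{eq:const}
\prod_{j\in J}\prod_{s=0}^{\alpha_j}(\theta-\kappa_j-s).
\end{equation}
This operator is monic with constant coefficients in the variable $\eta$, so its kernel is a space of entire functions of $\eta$ that varies continuously with $\kappa$. By compactness of Grassmannians, along a subsequence each $U_J$ converges to a space of dimension $|J|$ killed by \eqref{eq:const} at $\kappa=\kappa^0$. The limit is also killed by $\phi(\mathcal E)$, because the coefficients of $\prod_s(t-z_s)^n\mathcal E$ are polynomials in $t$ that vary continuously on $\Sigma$. For $a\ge0$ and $J=\{j:\kappa^0_j\ge a\}$, the limit has dimension $n_a$ and lies in $t^a\CC[t,\eta]$. Take $U$ to be the limit for $a=0$.
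\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Choose a basis $f_{i,0}\in t^{l_i}\CC[\eta]$ of $\ker Q_0(\theta)$. The operator $Q_0(\theta)$ is surjective on each $t^s\CC[\eta]$, $s\in\mathbb Z$; choose a linear right inverse $G$ on each of these spaces. Define
\[
f_{i,k}=-G\sum_{a=1}^kt^{-a}E_a(\theta)f_{i,k-a}\in A_k\otimes t^{l_i-k}\CC[\eta],\qquad k\ge1.
\]
Then $f_i=\sum_kf_{i,k}$ satisfies $\mathcal Ef_i=0$.

Let $U_\phi$ be the kernel of $\phi(\mathcal E)$ in $\CC[\eta]((t^{-1}))$. It is stable under $\partial_\eta$. The leading component of each of its elements is killed by $Q_0(\theta)$, so $\dim U_\phi\le n$. Hence the $\phi(f_i)$ form a basis of $U_\phi$, and $U_\phi$ is the space of Lemma~\ref{lem:ker}. This is condition (a) of Proposition~\ref{prop:crit}.

If $U_\phi=\ker Q_0(\theta)$, then $\phi(\mathcal E)f_{i,0}=0$. Separating powers of $t$ gives $\phi(E_a)(\theta)f_{i,0}=0$ for all $a$ and $i$. For $a\ge1$ we have $\deg E_a<n$, so $\phi(E_a)=0$. This is condition (b). The theorem follows from Proposition~\ref{prop:crit} and \eqref{eq:imm}.
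\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LPP}]
List the numbers $\lambda_i+n-i$ and $\nu_i+n-i$ as $l_1\ge\dots\ge l_{2n}$, and obtain $p_1\ge\dots\ge p_{2n}$ from $\mu$ and $\xi$ in the same way. The proof of \cite[Theorem~5]{LPP} writes the corresponding difference of products of skew Schur functions as a sum of Temperley--Lieb immanants of $(h_{l_i-p_j})$. These are Kazhdan--Lusztig immanants \cite{RS}. Substitute $\vec x/(1-q)$, multiply by $\prod_i(q)_{l_i}/(q)_{p_i}$, and apply Theorems~\ref{thm:main}\,(2) and \ref{thm:imm}.
\end{proof}

\section{Cell-by-cell weights}\label{sec:cell}

In this section we treat transfer matrices as changes of basis. Suppose that functions $\psi_{a,b}(t)$ satisfy
\begin{equation}\label{eq:rec}
\psi_{a,b+1}=\psi_{a+1,b}+w(a,b)\psi_{a,b}.
\end{equation}
Iterating this relation until the second index is zero gives
\begin{equation}\label{eq:basis}
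\psi_{0,l}=\sum_pT[w]_{l,p}\,\psi_{p,0}.
\end{equation}
For parameters $\beta_0,\beta_1,\dots$ and sequences $\vec y,\vec z$, define
\[
\Pi_k(a,b)=\prod_{i<a}(1+\beta_ky_i)\prod_{j<b}(1+\beta_kz_j),\qquad
w_{\vec y,\vec z}(a,b)=\frac{(y_a-z_b)\,\Pi_{a+b}(a,b)}{\Pi_{a+b+1}(a+1,b+1)}.
\]

\begin{prop}\label{prop:beta}
For any sequences $\vec y,\vec v,\vec z$ we have $T[w_{\vec v,\vec z}]\,T[w_{\vec y,\vec v}]=T[w_{\vec y,\vec z}]$.
\end{prop}

When all $\beta_k$ vanish, the weight is $y_a-z_b$ and this is the Cauchy formula recalled in the introduction. The functions in the proof are similar to Kenyon's discrete exponentials \cite{Kenyon}.

\begin{proof}
We may assume that all parameters are generic. Put
\[
\psi_{a,b}=\frac{\prod_{i<a}(t-y_i)\prod_{j<b}(t-z_j)}{\Pi_{a+b}(a,b)\prod_{k=1}^{a+b}(1+\beta_kt)}.
\]
The relation $(t-z)(1+\beta y)-(t-y)(1+\beta z)=(y-z)(1+\beta t)$ gives \eqref{eq:rec} for $w=w_{\vec y,\vec z}$. The functions $\psi_{p,0}$ are linearly independent and do not involve $\vec z$, and replacing $\vec y$ by $\vec z$ turns them into the $\psi_{0,p}$. By \eqref{eq:basis}, $T[w_{\vec y,\vec z}]$ expresses the family attached to $\vec z$ in terms of the family attached to $\vec y$. Such matrices compose as stated.
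\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\beta_k=q-1$ for odd $k$ and $\beta_k=0$ for even $k$. Write $w_{s,r}$ for the weight attached to the constant sequences $y_a=[s]$ and $z_b=[r]$, and let $k=a+b+1$. Since $1+(q-1)[r]=q^r$, we find
\[
w_{r+1,r}(a,b)=\begin{cases}q^{rk+a},&k\text{ even},\\ q^{-(rk+a)-1},&k\text{ odd},\end{cases}
\qquad
w_{m,0}(a,b)=\begin{cases}[m]\,q^{ma},&k\text{ even},\\ [m]\,q^{-ma-m},&k\text{ odd}.\end{cases}
\]
By Proposition~\ref{prop:beta}, $T[w_{1,0}]\cdots T[w_{m,m-1}]=T[w_{m,0}]$. Apply Lemma~\ref{lem:JT} to both sides and multiply by $q^{N'}$.
\end{proof}

For Theorem~\ref{thm:rigid} we first treat two marks. Note that multiplying every weight by the same nonvanishing function of $a+b$ conjugates all transfer matrices by one diagonal matrix.

\begin{lem}\label{lem:two}
Suppose that $Y,Z:\NN^2\to\mathbb K^\times$ satisfy $T[xZ]\,T[Y]=T[xZ+Y]$ for an indeterminate $x$. Then $Y(a,b)=\gamma_{a+b}y_a$ and $Z(a,b)=\gamma_{a+b}z_b$ for some $\gamma_s,y_a,z_b\in\mathbb K^\times$.
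\end{lem}

\begin{proof}
After rescaling we may assume that $Y(0,b)=1$ for all $b$. Put $y_a=Y(a,0)$ and $z_b=Z(0,b)$. We prove that $Y(a,b)=y_a$ and $Z(a,b)=z_b$ by induction on $s=a+b$. Assume this for smaller sums, and let $Y_a=Y(a,s-a)-y_a$ and $Z_a=Z(a,s-a)-z_{s-a}$. Then $Y_0=Y_s=Z_0=0$.

Let $F_a=\prod_{i<a}(t-y_i)$ and $G_b=\prod_{j<b}(t+xz_j)$. The families $F_at^b$, $t^aG_b$, and $F_aG_b$ satisfy \eqref{eq:rec} for the weights $y_a$, $xz_b$, and $y_a+xz_b$, respectively. The rows of $T[w]$ up to $s+1$ involve only the $w(a,b)$ with $a+b\le s$. Adding $\delta_a$ to $w(a,s-a)$ leaves the right side of \eqref{eq:basis} unchanged for $l\le s$, and adds $\sum_a\delta_a\psi_{a,s-a}$ to it for $l=s+1$. So row $s+1$ of the hypothesis, applied to the column vector $(F_p)_{p\ge0}$, gives
\[
\sum_aY_aF_at^{s-a}+x\sum_aZ_at^aG_{s-a}=\sum_a(Y_a+xZ_a)F_aG_{s-a}.
\]
At $t=y_0=1$ this becomes $\sum_aZ_aG_{s-a}(1)=0$. Since $G_b(1)$ has degree $b$ in $x$, all $Z_a$ vanish. We are left with $\sum_{a<s}Y_aF_a(G_{s-a}-t^{s-a})=0$. Comparing degrees in $x$ again shows that all $Y_a$ vanish.
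\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:JT}, the identities for all shapes are together equivalent to
\[
T[x_0w_0]\cdots T[x_{m-1}w_{m-1}]=T\Big[\sum_rx_rw'_r\Big].
\]
Suppose that this holds. Keeping one variable $x_r$ gives $T[w_r]=T[w'_r]$. For $n=a+1$, the rectangle with $a+1$ rows and $b+1$ columns has a single semistandard $n$-content tableau, of weight $\prod_{i\le a,\,j\le b}w_r(i,j)$. Hence $T[w_r]$ determines $w_r$, and $w'_r=w_r$.

Keeping two variables and using Lemma~\ref{lem:two}, we obtain for each $r<s$ a function $\gamma^{r,s}$ of $a+b$ such that $w_s/\gamma^{r,s}$ depends only on $a$ and $w_r/\gamma^{r,s}$ depends only on $b$. Let $\gamma=\gamma^{0,m-1}$ and $0<r<m-1$. Both $\gamma$ and $\gamma^{r,m-1}$ are proportional to $w_{m-1}(0,\cdot)$, and both $\gamma$ and $\gamma^{0,r}$ are proportional to $w_0(\cdot,0)$. Thus $w_r/\gamma$ depends only on $a$ and also only on $b$, so it is constant.

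For the converse we may take $\gamma=1$. Define sequences by $v^0_b=-x_0z_b$, by $v^r_a=\sum_{0<i<r}x_ic_i$ for $0<r<m$, and by $v^m_a=v^{m-1}_a+x_{m-1}y_a$. Then $x_rw_r(a,b)=v^{r+1}_a-v^r_b$ and $\sum_rx_rw_r(a,b)=v^m_a-v^0_b$. Apply Proposition~\ref{prop:beta} with all $\beta_k=0$.
\end{proof}

\section{Final remarks}\label{sec:final}

Our proof of Schur positivity produces a module and does not give a counting rule. At $q=0$ the Schur coefficients of $L^n_\lm(\vec x;q)$ are Littlewood--Richardson numbers. For $\mu=\emptyset$ they reduce to specialized $q,t$-Kostka polynomials, for which tableau formulas were recently announced in \cite{Kostka}.

\begin{problem}
Write the coefficient of $s_\nu$ in $L^n_\lm(\vec x;q)$ as the generating function of a statistic on pairs consisting of an element of $\SSCT_n(\lm)$ and a standard Young tableau of shape $\nu$.
\end{problem}

The statistic in Remark~\ref{rem:slides} is computed by running a sorting algorithm, and by Theorem~\ref{thm:rigid} it cannot be replaced with a sum of contributions of single cells. For $\mu=\emptyset$ and $\vec y=0$, Corollary~\ref{cor:mac} and the formula of Haglund, Haiman, and Loehr \cite{HHL} allow the slide count to be replaced with their statistic $\operatorname{inv}-\operatorname{maj}$ on the marks. We have no such closed form in general.

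\begin{problem}
Find a formula of Haglund--Haiman--Loehr type for $\tau_{\vec x}S^n_\lm(\vec y)$.
\end{problem}

Theorem~\ref{thm:alt} says that $\alt(L)$ is distributed like $\alt(mS+F)$, where $S\in\SSCT_n(\lm)$ and $F$ is an arbitrary filling with entries in $\{0,\dots,m-1\}$.

\begin{problem}
Explain this equidistribution by a bijection.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} T.~Arakawa and T.~Suzuki, Duality between $\mathfrak{sl}_n(\CC)$ and the degenerate affine Hecke algebra, \emph{J. Algebra} 209 (1998), 288--304.

\bibitem{BJS} S.~Billey, W.~Jockusch, and R.~Stanley, Some combinatorial properties of Schubert polynomials, \emph{J. Algebraic Combin.} 2 (1993), 345--374.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CJKK} S.~Corteel, B.~Jonnadula, J.~P. Keating, and J.~S. Kim, Lecture hall graphs and the Askey scheme, arXiv:2311.12761.

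\bibitem{LHT} S.~Corteel and J.~S. Kim, Lecture hall tableaux, \emph{Adv. Math.} 371 (2020), 107266.

\bibitem{CK} S.~Corteel and J.~S. Kim, Enumeration of bounded lecture hall tableaux, \emph{S\'em. Lothar. Combin.} 81 (2020), Art.~B81f; arXiv:1904.10602.

\bibitem{Dennin} H.~Dennin, Cauchy identities for Grothendieck polynomials and a dual RSK correspondence through pipe dreams, arXiv:2506.21052.

\bibitem{FFR} B.~Feigin, E.~Frenkel, and L.~Rybnikov, Opers with irregular singularity and spectra of the shift of argument subalgebra, \emph{Duke Math. J.} 155 (2010), 337--363.

\bibitem{FS} S.~Fomin and R.~Stanley, Schubert polynomials and the nilCoxeter algebra, \emph{Adv. Math.} 103 (1994), 196--207.

\bibitem{GV} I.~Gessel and G.~Viennot, Binomial determinants, paths, and hook length formulae, \emph{Adv. Math.} 58 (1985), 300--321.

\bibitem{HHL} J.~Haglund, M.~Haiman, and N.~Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} 18 (2005), 735--761.

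\bibitem{Haiman93} M.~Haiman, Hecke algebra characters and immanant conjectures, \emph{J. Amer. Math. Soc.} 6 (1993), 569--595.

\bibitem{Haiman01} M.~Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, \emph{J. Amer. Math. Soc.} 14 (2001), 941--1006.

\bibitem{HPSW} Z.~Hamaker, O.~Pechenik, D.~Speyer, and A.~Weigandt, Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley, \emph{Algebr. Comb.} 3 (2020), 301--307.

\bibitem{Humphreys} J.~E. Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, American Mathematical Society, 2008.

\bibitem{KP} S.~N. Karp and K.~Purbhoo, Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus, arXiv:2309.04645.

\bibitem{Kenyon} R.~Kenyon, The Laplacian and Dirac operators on critical planar graphs, \emph{Invent. Math.} 150 (2002), 409--439.

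\bibitem{LPP} T.~Lam, A.~Postnikov, and P.~Pylyavskyy, Schur positivity and Schur log-concavity, \emph{Amer. J. Math.} 129 (2007), 1611--1622.

\bibitem{Notes} I.~G. Macdonald, \emph{Notes on Schubert Polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, Schubert calculus and representations of the general linear group, \emph{J. Amer. Math. Soc.} 22 (2009), 909--940.

\bibitem{RS} B.~Rhoades and M.~Skandera, Kazhdan--Lusztig immanants and products of matrix minors, \emph{J. Algebra} 304 (2006), 793--811.

\bibitem{Kostka} \emph{Positive tableau formulas for the Schur coefficients of modified Macdonald and vertical-strip LLT polynomials}, preprint, arXiv:2612.32112.

\end{thebibliography}

\end{document}
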